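\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\I}{{\bf 1}}
\newcommand{\LL}{{\rm LL}}

\begin{document}

\title[Invariance principles and the geometry of Banach spaces]
{The Banach spaces in which the Maxwell--Woodroofe condition implies the
invariance principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cuny proved that the Maxwell--Woodroofe condition implies the almost sure
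invariance principle in $2$-smooth Banach spaces and in $L^p$, and asked about
spaces of cotype $2$. We answer that question positively. More generally, we
determine all the separable Banach spaces in which the condition implies the
almost sure invariance principle, and all those in which it implies the weak one.
Each class is described by an inequality for finite martingales, and the two
classes differ. We also show that the maximal function of the law of the iterated
logarithm is in weak $L^2$, that the weak invariance principle is quenched, and
that an approximating martingale always exists if and only if the space has
cotype $2$.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{system} we mean a probability space $(\Omega,\F,\P)$, an invertible
bi-measurable measure preserving map $\theta$, and a $\sigma$-algebra
$\F_0\subset\theta^{-1}(\F_0)$. We put $\F_n=\theta^{-n}(\F_0)$,
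$\E_n=\E(\cdot|\F_n)$ and $S_n(X)=\sum_{k=0}^{n-1}X\circ\theta^k$. We also put
$L=\max(1,\log)$ and $\LL=L\circ L$.

For a real $\F_0$-measurable $X$, the condition
\[
\sum_{n\ge1}n^{-3/2}\|\E_0(S_n(X))\|_2<\infty
\]
was introduced by Maxwell and Woodroofe \cite{MW}, who derived the central limit
theorem from it. Peligrad and Utev \cite{PU} obtained the weak invariance
principle (WIP) and showed that the condition is sharp. The quenched WIP is due to
Cuny and Merlev\`ede \cite{CM}. The law of the iterated logarithm (LIL), proved by
Zhao and Woodroofe \cite{ZW} under a logarithmic strengthening, was finally
obtained by Cuny \cite{Cuny}, together with the almost sure invariance principle
(ASIP).

Cuny's results concern variables with values in a real separable Banach space
$(\X,|\cdot|)$. A Gaussian limit requires pregaussian variables, so he measures a
centered variable $Z$ both by $\|Z\|_2=(\E|Z|^2)^{1/2}$ and by
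$\gamma(Z)=\|G(Z)\|_2$, where $G(Z)$ is a Gaussian variable with the covariance of
$Z$. With $\|Z\|_\G^2=\|Z\|_2^2+\gamma(Z)^2$, his condition reads
\begin{equation}\label{MW}
\|X\|_{MW}:=\sum_{k\ge0}2^{-k/2}\|\E_0(S_{2^k}(X))\|_\G<\infty .
\end{equation}
We write $X\in MW$ when $X$ is $\F_0$-measurable, centered, pregaussian and
satisfies \eqref{MW}. Under \eqref{MW}, Cuny proves the WIP if $\X$ is $2$-smooth
or of cotype $2$, and the ASIP if $\X$ is $2$-smooth or $\X=L^p$, $1\le p<2$. In
the latter two cases he also bounds
\[
\M(X):=\sup_{n\ge1}\frac{|S_n(X)|}{\sqrt{n\LL(n)}}
\]
in $L^{r,\infty}$ for every $r<2$. He asks whether the ASIP and this bound hold
in spaces of cotype $2$, or at least in $2$-convex spaces. These questions are open
in \cite{Cuny} even for martingale differences (see the remarks after
Propositions 3.1 and 3.3 and Theorem 5.2 there). The later works that we know go in
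other directions, such as random fields \cite{Giraudo} or the Dedecker--Rio
condition in $2$-smooth spaces \cite{Bigot}.

In this paper we find the exact range of validity of both invariance principles.
A \emph{finite martingale} is an $\X$-valued martingale $(M_k,\GG_k)_{0\le k\le n}$
on a finite probability space, with $M_0=0$. The $\sigma$-algebra $\GG_0$ need not
be trivial. We write $\Delta_k=M_k-M_{k-1}$ and $v(M)=\sum_k\E|\Delta_k|^2$.

\begin{theo}\label{main}
Let $\X$ be a real separable Banach space.
\begin{itemize}
\item[$(a)$] The WIP holds for every ergodic system and every $X\in MW$ if and only
if there is $C\ge1$ such that all finite martingales satisfy
\begin{equation}\tag{W}
\E\max_{1\le k\le n}|M_k|^2\le C^2\big(v(M)+\gamma(M_n)^2\big).
\end{equation}
In that case the WIP is quenched.
\item[$(b)$] The ASIP holds for every ergodic system and every $X\in MW$ if and only
if there is $C\ge1$ such that all finite martingales satisfy
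\begin{equation}\tag{A}
\E\max_{1\le k\le n}\frac{|M_k|^2}{\LL(k)}\le C^2\big(v(M)+\gamma(M_n)^2\big).
\end{equation}
In that case $\|\M(X)\|_{2,\infty}\le cC\|X\|_{MW}$, where $c$ is universal.
\item[$(c)$] {\rm(W)} implies {\rm(A)}, and the converse is false. Both hold if $\X$
has cotype $2$ or is $2$-smooth.
\end{itemize}
\end{theo}

Thus Cuny's questions have positive answers. For instance, the ASIP holds in the
Schatten classes $S^p$, $1\le p<2$. On the other hand, both principles fail in
$\ell^p(\ell^q)$ when $2$ lies strictly between $p$ and $q$. The weak $L^2$ bound
cannot be replaced by an $L^2$ bound, and as far as we know it is new even for real
martingale differences. We also characterize the spaces in which \eqref{MW} gives a
martingale approximation (Theorem \ref{theoapprox}), and those in which the
Gaussian part of \eqref{MW} can be omitted (Theorem \ref{theoBochner}).

The main difficulty is that (A) is a second moment inequality, whose Gaussian term
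is not a sum over the increments, whereas the LIL needs exponential bounds. A duality
argument first replaces the Gaussian term by a quadratic form adapted to the
variable at hand. A Bellman function then turns the resulting inequality into an
exponential one, with no smoothness assumption on the norm. From martingales to
$MW$ we follow the chaining and mean ergodic arguments of \cite{PUW,CM,Cuny}. For
the converses, we cut a martingale violating (W) or (A) into pieces, and use them as
the blocks of a stationary renewal process.

Section 2 contains the definitions and the duality lemma. Section 3 deals with
martingales, Section 4 with maximal inequalities, and Section 5 with the limit
theorems. Examples are worked out in Section 6. The results of Sections 2--5 are
proved in the appendix. Theorem \ref{main} follows from Proposition \ref{maxMW},
Theorems \ref{theoWIP} and \ref{theoASIP}, and Section 6.

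\section{Generalities on probability on Banach spaces}\label{gen}

The letter $c$ denotes universal constants. We put
$\|f\|_{2,\infty}=\sup_{\lambda>0}\lambda\,\P(|f|>\lambda)^{1/2}$, and recall that
$\|\sum_kf_k\|_{2,\infty}\le2\sum_k\|f_k\|_{2,\infty}$.

The covariance of a centered $Z\in L^2(\X)$ is
$\K_Z(x^*,y^*)=\E(x^*(Z)y^*(Z))$. Covariances are ordered as quadratic forms. The
variable $Z$ is \emph{pregaussian} if $\K_Z$ is the covariance of an $\X$-valued
Gaussian variable, and $\G$ denotes the set of such $Z$. Since $\gamma(Z)$ depends
only on $\K_Z$, we also write $\gamma(\K_Z)$. Note that
$\|x^*(Z)\|_2\le|x^*|\gamma(Z)$.

The following facts are known. See \cite[Section 3.3]{Bog} for $(i)$,
\cite[Section 2]{Cuny} for $(ii)$ and $(iii)$, and \cite[Chapters 8 and 9]{LT} for
$(iv)$ and $(v)$.

\begin{lem}\label{known}
\begin{itemize}
\item[$(i)$] If $Z\in\G$, and $Y\in L^2(\X)$ is centered with $\K_Y\le\K_Z$, then
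$Y\in\G$ and $\gamma(Y)\le\gamma(Z)$. Hence conditional expectations are
contractions of $\G$.
\item[$(ii)$] $\gamma$ is a norm on $\G$, and $(\G,\|\cdot\|_\G)$ is a Banach space.
\item[$(iii)$] If $Z\in\G$ and $(\mathcal H_r)$ increases to $\sigma(Z)$, then
$\E(Z|\mathcal H_r)\to Z$ in $\G$.
\item[$(iv)$] $\X$ has cotype $2$ if and only if $\|Z\|_2\le C\gamma(Z)$ on $\G$ for
some $C$. If $\X$ has type $2$, every centered $Z\in L^2(\X)$ is in $\G$ and
$\gamma(Z)\le C\|Z\|_2$.
\item[$(v)$] If $(W_n)$ are i.i.d.\ centered Gaussian variables, then a.s.
\[
\limsup_n\frac{|W_0+\dots+W_{n-1}|}{\sqrt{2n\LL(n)}}
=\sup_{|x^*|\le1}\|x^*(W_0)\|_2\le\|W_0\|_2 .
\]
\end{itemize}
\end{lem}

Let $T_n(X)\in C([0,1],\X)$ be the polygonal line with vertices
$(k/n,S_k(X)/\sqrt n)$.

\begin{defn}
We say that $X$ satisfies:
\begin{itemize}
\item the \emph{WIP} if $T_n(X)$ converges in law to a Brownian motion;
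\item the \emph{quenched WIP} if, almost surely, the conditional law of $T_n(X)$
given $\F_{-1}$ converges to the law of a fixed Brownian motion;
\item the \emph{ASIP} if, on an extension of $\Omega$, there are i.i.d.\ centered
Gaussian variables $(W_n)$ with $|S_n(X)-\sum_{k<n}W_k|=o(\sqrt{n\LL(n)})$ a.s.;
\item the \emph{compact LIL} if $(S_n(X)/\sqrt{n\LL(n)})_{n\ge1}$ is a.s.\
relatively compact.
\end{itemize}
\end{defn}

To treat (W) and (A) together, let $\ell$ be either the constant $1$ or $\LL$. We
say that $\X$ has property $(H_\ell)$, with constant $C\ge1$, if all finite
martingales satisfy
\[
\E\max_{1\le k\le n}\frac{|M_k|^2}{\ell(k)}\le C^2\big(v(M)+\gamma(M_n)^2\big).
\]
By Doob's inequality, the left side of (W) may be replaced by $\E|M_n|^2$, at the
price of a factor $2$ in $C$. So (W) is a martingale counterpart, for the exponent
$2$, of the Rosenthal-type inequalities for independent vectors studied in
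\cite[Section 10.2]{LT}.

\begin{lem}\label{dual}
Assume $(H_\ell)$. Let $Z$ be a bounded centered variable whose support spans a
finite-dimensional subspace $F$. There is a nonnegative quadratic form $q$ on $F$
such that $w:=C^2|\cdot|^2+q$ satisfies $\E w(Z)\le C^2\|Z\|_\G^2$ and
\begin{equation}\label{w}
\E\max_{1\le k\le n}\frac{|M_k|^2}{\ell(k)}\le\sum_{k=1}^n\E w(\Delta_k)
\end{equation}
for every bounded $F$-valued martingale with $M_0=0$.
\end{lem}

\noindent{\bf Remark.} In cotype $2$, this reflects the known fact that Gaussian
measures are carried by Hilbertian subspaces, see \cite{CT}.

\section{The martingale case}\label{mart}

We begin with a deviation inequality that holds in every Banach space.

\begin{lem}\label{expo}
Let $F\subset\X$ be finite-dimensional, and let $w$ be a continuous function on $F$
with $w(0)=0$ and $w\ge|\cdot|^2$. Let $n\ge1$ and $a>0$. Assume that
$\E|M_n|^2\le a\sum_k\E w(\Delta_k)$ for every $F$-valued finite martingale with
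$n$ steps. Let $(M_k,\GG_k)_{k\le n}$ be any bounded $F$-valued martingale with
$M_0=0$, and put
\[
A_k=\sum_{i\le k}\big(w(\Delta_i)+\E(w(\Delta_i)|\GG_{i-1})\big).
\]
Then, for all $x,y>0$,
\[
\P\Big(\max_{k\le n}|M_k|\ge x,\ A_n\le y\Big)
\le\exp\Big(\frac a4-\frac{x^2}{10y}\Big).
\]
\end{lem}

\noindent{\bf Remark.} The point is that $a$ enters additively, so that a loss
$a=\LL(n)$ is harmless for the LIL. The proof uses an extremal function in the
manner of Burkholder and Pisier \cite{Pisier}, and an exponential supermartingale of
Bercu and Touati \cite{BT}. The idea that a bound in mean, valid for all
martingales, improves to a tail bound appears in Rakhlin and Sridharan \cite{RS}.

\medskip

We call $d$ a \emph{martingale difference} if it is $\F_0$-measurable and
$\E_{-1}(d)=0$. Then $\E_0(S_n(d))=d$, so
\begin{equation}\label{dMW}
\|d\|_{MW}\le4\|d\|_\G .
\end{equation}
We say that $d$ is \emph{elementary} if, moreover, it is bounded and takes its
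values in a finite-dimensional subspace. Elementary martingale differences are dense
among those of $\G$. Indeed, by Lemma \ref{known}$(iii)$, $d$ is the limit of simple
$\F_0$-measurable variables $Z$, and then also of $Z-\E_{-1}(Z)$.

The maximal function adapted to the quenched WIP is
\[
\N(X):=\sup_{n\ge1}\Big(\frac1n\,\E_{-1}\max_{k\le n}|S_k(X)|^2\Big)^{1/2}.
\]

\begin{prop}\label{maxmart}
Let $d\in\G$ be a martingale difference in a system that need not be ergodic. Under
{\rm(A)}, $\|\M(d)\|_{2,\infty}\le cC\|d\|_\G$. Under {\rm(W)},
$\|\N(d)\|_{2,\infty}\le C\|d\|_\G$.
\end{prop}

\noindent{\bf Remark.} The exponent $2$ is an endpoint. For centered real i.i.d.\
variables, $\M(d)\in L^2$ only if $\E(d^2L(|d|)/\LL(|d|))<\infty$, by Siegmund
\cite{Siegmund}.

\medskip

Martingale differences suffice to show that (W) and (A) are necessary.

\begin{prop}\label{counter}
If {\rm(W)} fails, there are an ergodic system and a martingale difference $d\in\G$
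such that $(S_n(d)/\sqrt n)$ is not bounded in probability. If {\rm(A)} fails, there
are an ergodic system and a martingale difference $d\in\G$ such that
$\M(d)=\infty$ a.s.
\end{prop}

\section{Maximal inequalities under projective conditions}\label{maxsec}

Ergodicity is not needed in this section.

\begin{prop}\label{maxMW}
Let $X\in MW$. In every Banach space,
\begin{equation}\label{gam}
\gamma(S_n(X))\le5\sqrt n\,\|X\|_{MW}.
\end{equation}
Under {\rm(A)}, $\|\M(X)\|_{2,\infty}\le cC\|X\|_{MW}$. Under {\rm(W)},
$\|\N(X)\|_{2,\infty}\le cC\|X\|_{MW}$.
\end{prop}

\section{WIP and ASIP under projective conditions}\label{limsec}

The limiting covariance exists, and is Gaussian, whatever the space.

\begin{prop}\label{cov}
For every $X\in MW$, the limit
\[
\K(x^*,y^*):=\lim_n\frac1n\E\big(x^*(S_n(X))\,y^*(S_n(X))\big)
\]
exists and is the covariance of an $\X$-valued Gaussian variable.
\end{prop}

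\begin{theo}\label{theoWIP}
The following are equivalent.
\begin{itemize}
\item[$(i)$] $\X$ has property {\rm(W)}.
\item[$(ii)$] In every ergodic system, every $X\in MW$ satisfies the quenched WIP,
with covariance $\K$.
\item[$(iii)$] In every ergodic system, $(S_n(d)/\sqrt n)$ is bounded in probability
for every martingale difference $d\in\G$.
\end{itemize}
\end{theo}

\begin{theo}\label{theoASIP}
The following are equivalent.
\begin{itemize}
\item[$(i)$] $\X$ has property {\rm(A)}.
\item[$(ii)$] In every ergodic system, every $X\in MW$ satisfies the ASIP, with
covariance $\K$.
\item[$(iii)$] In every ergodic system, $\M(d)<\infty$ a.s.\ for every martingale
difference $d\in\G$.
\end{itemize}
In that case, for $X$ as in $(ii)$,
\[
\limsup_n\frac{|S_n(X)|}{\sqrt{2n\LL(n)}}=\sup_{|x^*|\le1}\K(x^*,x^*)^{1/2}
\le5\|X\|_{MW}\qquad\text{a.s.}
\]
\end{theo}

In \cite{Cuny}, an almost sure martingale approximation is obtained in Hilbert
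spaces and in $L^p$, $p\le2$, but not in $2$-smooth spaces. The next theorem
explains why.

\begin{theo}\label{theoapprox}
If $\X$ has cotype $2$, then for every $X\in MW$ there is a martingale difference
$d\in\G$ such that, almost surely,
\[
|S_n(X-d)|=o(\sqrt{n\LL(n)})\qquad\text{and}\qquad
\E_{-1}\max_{k\le n}|S_k(X-d)|^2=o(n),
\]
and such that
\begin{equation}\label{weakapp}
\|x^*(S_n(X-d))\|_2=o(\sqrt n)\qquad\forall x^*\in\X^*.
\end{equation}
If $\X$ does not have cotype $2$, there are an ergodic system and $X\in MW$ for which
no martingale difference $d\in L^2(\X)$ satisfies \eqref{weakapp}.
\end{theo}

Finally, we remove the Gaussian term from \eqref{MW}. Let $\kappa_n=\kappa_n(\X)$ be
the least constant such that $\E|M_n|^2\le\kappa_n^2v(M)$ for all finite martingales
with $n$ steps. By \cite{Pisier}, $(\kappa_n)$ is bounded if and only if $\X$ has an
equivalent $2$-smooth norm.

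\begin{theo}\label{theoBochner}
Consider all ergodic systems, and all $\F_0$-measurable $X\in L^2(\X)$ such that
$\sum_k2^{-k/2}\|\E_0(S_{2^k}(X))\|_2<\infty$.
\begin{itemize}
\item[$(a)$] They all satisfy the compact LIL if and only if
$\kappa_n=O(\sqrt{\LL(n)})$.
\item[$(b)$] They all satisfy the WIP if and only if $(\kappa_n)$ is bounded.
\end{itemize}
Both equivalences remain true if one considers only martingale differences.
\end{theo}

\noindent{\bf Remark.} It is asked in \cite{Cuny15} whether the compact LIL for
square integrable stationary martingale differences extends beyond $2$-smooth spaces.
Item $(a)$ gives the exact range, which is strictly larger by Section \ref{sep}.

\section{Examples}

\subsection{Spaces with property (W)}
Since $\LL\ge1$, (W) implies (A). If $\X$ is $2$-smooth, then
$\E|M_n|^2\le C^2v(M)$. If $\X$ has cotype $2$, then $\E|M_n|^2\le C^2\gamma(M_n)^2$
by Lemma \ref{known}$(iv)$. So (W) holds in both cases. This covers all the Schatten
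classes $S^p$, $1\le p<\infty$, see \cite{TJ}.

Property (W) passes to closed subspaces and to isomorphic spaces. It also passes to
$\ell^2$-sums of spaces with bounded constants, because $\E|M_n|^2$, $v(M)$ and
$\gamma(M_n)^2$ are additive over the summands. For instance it holds in
$S^1\oplus L^4[0,1]$, which has neither type $2$ nor cotype $2$.

\subsection{Mixed norms}\label{mixed}

\begin{prop}
Let $1\le p,q<\infty$. The space $\ell^p(\ell^q)$ has property {\rm(W)} if
$(p-2)(q-2)\ge0$. Otherwise it does not even have property {\rm(A)}.
\end{prop}

\noindent{\bf Proof.} The space has cotype $2$ if $p,q\le2$, and it is $2$-smooth if
$p,q\ge2$ (see \cite{Figiel}). Assume that $s:=\min(p,q)<2<r:=\max(p,q)$. Let
$(e_{i,j})$ be the canonical basis, $i$ being the outer index. Let $J$ be
$\GG_0$-measurable and uniform on $\{1,\dots,N\}$, and let $(\varepsilon_k)$ be
independent signs, independent of $J$. Put $\Delta_k=\varepsilon_ke_{J,k}$ if $p>q$,
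and $\Delta_k=\varepsilon_ke_{k,J}$ if $p<q$. Then $|M_n|=n^{1/s}$ and $v(M)=n$.
Each $G(\Delta_k)$ is $N^{-1/2}$ times a standard Gaussian vector of $\ell^r_N$.
Hence $\gamma(M_n)\le\sum_k\gamma(\Delta_k)\to0$ as $N\to\infty$. So (A) would give
$n^{2/s}\le C^2n\LL(n)$ for all $n$, which is false. \hfill$\square$

\subsection{A space with (A) and without (W)}\label{sep}
We first record an inequality that is also used in the appendix. Put $t_{-1}=0$ and
$t_m=\max\{k:\LL(k)\le2^m\}$ for $m\ge0$. Extend a finite martingale by $M_k=M_n$ for
$k>n$, and put $Y_m=\max_{t_{m-1}<k\le t_m}|M_k-M_{t_{m-1}}|$. If
$t_{m-1}<k\le t_m$, then $\LL(k)>2^{m-1}$ and, by Cauchy--Schwarz,
$|M_k|^2\le2^{m+1}\sum_{i\le m}2^{-i}Y_i^2$. Hence
\begin{equation}\label{window}
\max_{k\ge1}\frac{|M_k|^2}{\LL(k)}\le4\sum_{m\ge0}2^{-m}Y_m^2 .
\end{equation}
By Doob's inequality,
$\E Y_m^2\le4\kappa_{t_m}^2\sum_{t_{m-1}<k\le t_m}\E|\Delta_k|^2$. Therefore
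$\kappa_n=O(\sqrt{\LL(n)})$ implies (A).

Let $1<p<2$ and $\alpha=1/p-1/2$. We claim that
\begin{equation}\label{interp}
\kappa_n(\ell^4(\ell^p_m))\le c\min(n,m)^\alpha .
\end{equation}
The bound $cm^\alpha$ holds because $\ell^4(\ell^2)$ is $2$-smooth and $\ell^p_m$ is
$m^\alpha$-isomorphic to $\ell^2_m$. For the other bound, consider the map
\[
(f_k)_{k\le n}\mapsto\sum_k\big(\E(f_k|\GG_k)-\E(f_k|\GG_{k-1})\big)
\]
from $\ell^2_n(L^2(\mathcal Y))$ to $L^2(\mathcal Y)$. Its norm is at most $c$ for
$\mathcal Y=\ell^4(\ell^2_m)$, and at most $2\sqrt n$ for
$\mathcal Y=\ell^4(\ell^1_m)$. The Riesz--Thorin theorem for mixed norms, with
parameter $2\alpha$, gives $cn^\alpha$.

Now choose $\alpha_j=1/p_j-1/2\in(0,1/2)$ so small that $\LL(2^{1/\alpha_j})\ge j^2$.
Put $m_j=\lceil j^{1/\alpha_j}\rceil$, so that $j\le m_j^{\alpha_j}\le2j$. Let $\X$
be the $\ell^2$-sum of the spaces $\ell^4(\ell^{p_j}_{m_j})$, $j\ge1$. If
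$n\le2^{1/\alpha_j}$, then $n^{\alpha_j}\le2$. Otherwise
$m_j^{\alpha_j}\le2\sqrt{\LL(n)}$. By \eqref{interp},
$\kappa_n(\X)\le c\sqrt{\LL(n)}$, so $\X$ has property (A). The martingale of Section
\ref{mixed}, with $n=m_j$, shows that a constant in (W) would satisfy
$C\ge m_j^{\alpha_j}\ge j$ for every $j$. So (W) fails.

\begin{appendix}

\section{Proof of Lemma \ref{dual}}

For an $F$-valued finite martingale put
$\varphi(M)=\E\max_k|M_k|^2/\ell(k)-C^2v(M)$. For a nonnegative symmetric bilinear
form $\K$ on $F^*$ put
\[
\Phi(\K)=\sup\{\varphi(M):\ \K_{M_n}\le\K\},
\]
the supremum being over finite martingales of all lengths. The zero martingale,
$(H_\ell)$ and Lemma \ref{known}$(i)$ give $0\le\Phi(\K)\le C^2\gamma(\K)^2$. By
scaling, $\Phi$ is positively homogeneous.

Adding null increments at the end of a martingale does not change $\varphi$, since
$\ell$ is non-decreasing. Given two martingales $M,M'$, which we may thus take of the
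same length, let a fair $\GG_0$-measurable coin select $\sqrt2M$ or $\sqrt2M'$. For
the resulting martingale, the values of $\varphi$ add up, and so do the terminal
covariances. Hence $\Phi$ is superadditive, and therefore concave.

The form $\K_Z$ is positive definite, so $\Phi$ has a supergradient there. That is,
there is a linear functional $\psi$ with $\Phi(\K)\le\Phi(\K_Z)+\psi(\K-\K_Z)$ for
all $\K\ge0$. Taking $\K=0$ and $\K=2\K_Z$ gives $\psi(\K_Z)=\Phi(\K_Z)$. Thus
$\psi\ge\Phi\ge0$ on nonnegative forms. Put $q(x)=\psi(x\otimes x)$. This is a
nonnegative quadratic form, and $\E q(Z)=\Phi(\K_Z)\le C^2\gamma(Z)^2$. For every
finite martingale, by orthogonality of the increments,
\[
\varphi(M)\le\psi(\K_{M_n})=\sum_k\E q(\Delta_k).
\]
This is \eqref{w}.

For a general bounded martingale, choose finite $\sigma$-algebras
$\GG_k^r\subset\GG_k$, increasing in $k$ and in $r$, such that $M_k$ is
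$\bigvee_r\GG_k^r$-measurable. Apply \eqref{w} to $(\E(M_k|\GG_k^r))_k$, and let
$r\to\infty$. \hfill$\square$

\section{Proof of the martingale results}

\subsection{Proof of Lemma \ref{expo}}
Fix $t>0$. For $0\le m\le n$ and $z\in F$ put
\[
U_m(z)=\sup\Big\{t\,\E|z+N_m|-t^2\sum_{i\le m}\E w(N_i-N_{i-1})\Big\},
\]
the supremum being over $F$-valued finite martingales $N$ with $m$ steps. We have
$U_m(0)\le\sup_{s\ge0}(t\sqrt{as}-t^2s)=a/4$. The function $U_m$ is $t$-Lipschitz,
and $U_m(z)\ge t|z|$.

Let $\xi$ be simple and centered. Take $\xi$ as a first step, and continue with an
almost optimal martingale for $U_{m-1}(z+\xi)$. This shows that
\begin{equation}\label{bell}
\E U_{m-1}(z+\xi)\le U_m(z)+t^2\E w(\xi).
\end{equation}
By approximation, \eqref{bell} holds for all bounded centered $F$-valued $\xi$.

In this proof, write $\E^{k}=\E(\cdot|\GG_k)$. Put $V_k=U_{n-k}(M_k)$ and
$\eta_k=V_k-\E^{k-1}V_k$. Applying \eqref{bell} to the conditional law of $\Delta_k$
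gives $\E^{k-1}V_k\le V_{k-1}+t^2\E^{k-1}w(\Delta_k)$. Hence
\begin{equation}\label{drift}
t|M_k|\le V_k\le\frac a4+\sum_{i\le k}\eta_i+t^2\sum_{i\le k}\E^{i-1}w(\Delta_i).
\end{equation}
We have $\eta_k=\zeta_k-\E^{k-1}\zeta_k$, where
$\zeta_k=U_{n-k}(M_k)-U_{n-k}(M_{k-1})$ satisfies $\zeta_k^2\le t^2w(\Delta_k)$.
Therefore
\begin{equation}\label{eta}
\tfrac12\big(\eta_k^2+\E^{k-1}\eta_k^2\big)
\le t^2\big(w(\Delta_k)+\tfrac32\E^{k-1}w(\Delta_k)\big).
\end{equation}
Since $e^{u-u^2/2}\le1+u+u^2/2$ for every real $u$,
\[
\Pi_k:=\exp\sum_{i\le k}\big(\eta_i-\tfrac12\eta_i^2-\tfrac12\E^{i-1}\eta_i^2\big)
\]
is a positive supermartingale with $\Pi_0=1$. By \eqref{drift} and \eqref{eta},
$t|M_k|\le a/4+\log\Pi_k+\frac52t^2A_k$. The probability to be estimated is thus at
most
\[
\P\Big(\max_k\Pi_k\ge e^{tx-a/4-5t^2y/2}\Big)\le e^{a/4-tx+5t^2y/2}.
\]
Take $t=x/(5y)$. \hfill$\square$

\subsection{Proof of Proposition \ref{maxmart}}
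For an integrable $f\ge0$ put
\[
H(f)=\sup_n\frac1nS_n(f),\qquad H'(f)=\sup_n\frac1n\E_{-1}(S_n(f)).
\]
Apply Hopf's maximal inequality \cite{Krengel} to $\theta$, and to the Markov operator
$g\mapsto\E_{-1}(g\circ\theta)$ on $L^1(\F_{-1})$. It gives
\begin{equation}\label{hopf}
\P(H(f)>\lambda)\le\E f/\lambda,\qquad\P(H'(f)>\lambda)\le\E f/\lambda .
\end{equation}

It suffices to treat an elementary $d$. Indeed, the suprema over $n\le N$ in $\M$ and
$\N$ are continuous from $\G$ to $L^2$, and one may then let $N\to\infty$. Let $w$ be
given by Lemma \ref{dual} with $Z=d$, and put $\sigma^2=\E w(d)\le C^2\|d\|_\G^2$.
Put $M_k=S_k(d)$ and $\GG_k=\F_{k-1}$.

Assume (W). Applying \eqref{w} to $\I_AM$ for every $A\in\F_{-1}$, we get
$\N(d)^2\le H'(w(d))$. We conclude by \eqref{hopf}.

Assume (A). By \eqref{w}, the hypothesis of Lemma \ref{expo} holds for every $n$,
with $a=\LL(n)$. Here $A_k=S_k(f)$ with $f=w(d)+\E_{-1}w(d)$. Fix $\lambda>0$ and let
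$\Gamma=\{H(f)\le\lambda^2\}$. By \eqref{hopf},
$\P(\Gamma^c)\le2\sigma^2/\lambda^2$.

Fix $n=2^j$. Put $b=\lambda\sqrt{n\LL(n)}$ and $\tau=\inf\{k:|M_k|>b\}$. By Doob's
inequality,
\[
\P(\tau\le n)\le\E|M_n|^2/b^2\le\sigma^2/\lambda^2 .
\]
On $\Gamma\cap\{\tau\le n\}$ we have $|\Delta_\tau|^2\le A_n\le\lambda^2n\le b^2$, so
$|M_\tau|\le2b$. If moreover $\max_{k\le n}|M_k|>7b$, then
$\max_{\tau\le k\le n}|M_k-M_\tau|>5b$. For each $k\le n$, apply Lemma \ref{expo}
under $\P(\cdot|\tau=k)$ to $(M_{(k+i)\wedge n}-M_k)_{i\le n}$, with $x=5b$ and
$y=\lambda^2n$. We obtain
\[
\P\Big(\Gamma\cap\{\max_{k\le n}|M_k|>7b\}\Big)
\le e^{-9\LL(n)/4}\,\P(\tau\le n)\le\frac{\sigma^2}{\lambda^2L(2^j)^2}.
\]
Since $\LL(2k)\le2\LL(k)$, we have $n\LL(n)\le4k\LL(k)$ for $n/2<k\le n$. Summing
over $j$,
\[
\P(\M(d)>14\lambda)\le\Big(2+\sum_{j\ge0}L(2^j)^{-2}\Big)\frac{\sigma^2}{\lambda^2}.
\]
The series converges, and the proof is complete. \hfill$\square$

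\subsection{Proof of Proposition \ref{counter}}
Assume that $(H_\ell)$ fails, and fix $\delta>0$.

\smallskip\noindent{\it Step 1: cutting.} We construct finitely many finite
martingales $M^j$, of lengths $n_j$, and weights $\pi_j>0$ of sum $1$, such that
\begin{gather}
\label{big}\P\big(|M^j_{n_j}|\ge\sqrt{\ell(n_j)}\big)\ge1/18\quad\text{for all }j,\\
\label{small}\sum_j\pi_jv(M^j)+\gamma\Big(\sum_j\pi_j\K_{M^j_{n_j}}\Big)^2\le\delta .
\end{gather}
When $\ell=1$, all the $n_j$ will be equal. The argument is of good-$\lambda$ type.

Let $R$ be large. Take a finite martingale $M$ with $v(M)+\gamma(M_n)^2=1$ and
$\E\max_k|M_k|^2/\ell(k)\ge R$. If $\ell=\LL$, let $t_m$ and $Y_m$ be as in
\eqref{window}. If $\ell=1$, use only $m=0$, with $t_{-1}=0$ and $t_0=n$. In both
cases $\ell(t_m)\le2^m$ and $R\le4\sum_m2^{-m}\E Y_m^2$.

Fix $m$, and put $\Delta^*_m=\max_{t_{m-1}<k\le t_m}|\Delta_k|$. For $i\in\Z$, let
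$\tau_i$ be the first $k\in(t_{m-1},t_m]$ with $|M_k-M_{t_{m-1}}|>3^i$, and let
$\tau_i=t_m$ if there is none. Then $\{Y_m>3^i\}\in\GG_{\tau_i}$. On
$\{Y_m>3^{i+1},\ \Delta_m^*\le3^i\}$ we have $|M_{\tau_i}-M_{t_{m-1}}|\le2\cdot3^i$,
and so $|M_{\tau_{i+1}}-M_{\tau_i}|>3^i$.

Let $\mathcal A_{m,i}$ be the set of atoms $A\subset\{Y_m>3^i\}$ of $\GG_{\tau_i}$
such that
\[
\P\big(|M_{\tau_{i+1}}-M_{\tau_i}|>3^i\ \big|\ A\big)\ge1/18 .
\]
The probability space being finite, $\mathcal A_{m,i}$ is empty for all but finitely
many $(m,i)$. We have
\[
\P(Y_m>3^{i+1})\le\P(\Delta_m^*>3^i)+\frac1{18}\P(Y_m>3^i)
+\sum_{A\in\mathcal A_{m,i}}\P(A).
\]
Multiply by $9^i$ and sum over $i$. For $y>0$, the sum $\sum_{3^i<y}9^i$ lies between
$y^2/9$ and $9y^2/8$. Hence
\[
\E Y_m^2\le9\sum_i9^i\P(Y_m>3^i)
\le162\Big(\frac98\E(\Delta_m^*)^2+\sum_i\sum_{A\in\mathcal A_{m,i}}9^i\P(A)\Big).
\]
Let $j$ run over the triples $(m,i,A)$ with $A\in\mathcal A_{m,i}$, and put
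$\Lambda=\sum_j2^{-m}9^i\P(A)$. As $\sum_m\E(\Delta_m^*)^2\le1$, we get
$R\le648(9/8+\Lambda)$. So $\Lambda\ge1/\delta$ if $R$ is large enough.

For $j=(m,i,A)$, put $\pi_j=2^{-m}9^i\P(A)/\Lambda$, $n_j=t_m$ and
\[
M^j_k=2^{m/2}3^{-i}\big(M_{k\wedge\tau_{i+1}}-M_{k\wedge\tau_i}\big),\qquad k\le n_j .
\]
This is a martingale under $\P(\cdot|A)$, and it satisfies \eqref{big}. For each $k$,
the events $A\cap\{\tau_i<k\le\tau_{i+1}\}$ are pairwise disjoint as $j$ varies.
Therefore $\sum_j\pi_jv(M^j)\le v(M)/\Lambda$ and
$\sum_j\pi_j\K_{M^j_{n_j}}\le\K_{M_n}/\Lambda$. This gives \eqref{small}. Multiplying
each $M^j$ by an independent sign, we may also assume that it is symmetric in law.

\smallskip\noindent{\it Step 2: a stationary sequence.} A block of type $j$ is a
random word of length $3n_j$. It consists of $n_j$ zeros, then the increments of a
copy of $\sqrt{3n_j}\,M^j$, then $n_j$ zeros. A block of type $*$ is a single zero.
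Concatenate independent blocks, choosing type $j$ with weight $\pi_j/(3n_j)$ and type
$*$ with weight $1$.

The type of the current block and the part of it written so far form a finite
irreducible Markov chain. It is aperiodic because of the type $*$. Consider its
two-sided stationary version, with the shift and the natural filtration. This system
is mixing, and it spends a proportion $\pi_j/2$ of the time in blocks of type $j$.

Let $d$ be the letter written at time $0$. It is a martingale difference, and the
sequence $(d\circ\theta^k)_k$ is symmetric in law. Moreover,
\[
\|d\|_2^2=\frac12\sum_j\pi_jv(M^j),\qquad\K_d=\frac12\sum_j\pi_j\K_{M^j_{n_j}},
\]
so that $\|d\|_\G^2\le\delta$.

With probability $\pi_j/6$, time $0$ falls in the first third of a block of type $j$.
Given this, $S_{2n_j}(d)$ has the law of $\sqrt{3n_j}\,M^j_{n_j}$. By \eqref{big}, we
get $\P(\M(d)\ge1/2)\ge1/108$ if $\ell=\LL$. If $\ell=1$, we get
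$\P(|S_N(d)|\ge\sqrt N)\ge1/108$ for the common value $N$ of the $2n_j$.

\smallskip\noindent{\it Step 3: summation.} By rescaling, we obtain for each $r\ge1$
such a system and a martingale difference $d_r$ with $\|d_r\|_\G\le2^{-r}$ and
\[
\P(\M(d_r)\ge r)\ge\frac1{108},\qquad\text{respectively}\qquad
\P\big(|S_{N_r}(d_r)|\ge r\sqrt{N_r}\big)\ge\frac1{108}.
\]
The product of these systems is mixing, and $d=\sum_rd_r\in\G$ is a martingale
difference for the product filtration. By symmetry and independence, $d$ and $d-2d_r$
generate sequences with the same law. Since $2\M(d_r)\le\M(d)+\M(d-2d_r)$, we get
$\P(\M(d)\ge r)\ge1/216$ for all $r$ when $\ell=\LL$. The event $\{\M(d)=\infty\}$ is
invariant, so it has probability $1$. When $\ell=1$, the same argument gives
$\P(|S_{N_r}(d)|\ge r\sqrt{N_r})\ge1/216$ for all $r$. \hfill$\square$

\section{Proof of Proposition \ref{maxMW}}

We use a form of the dyadic chaining of \cite{PUW} and \cite[Proposition 4.1]{Cuny}.
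For $k\ge0$, consider the system given by $\theta^{2^k}$, with $\F_{2^k-1}$ in the
role of $\F_0$. Its $\sigma$-algebra of index $-1$ is again $\F_{-1}$. We mark the
objects relative to that system with a superscript $(k)$. Put
\[
R_k=\E_{-1}(S_{2^k}(X)),\qquad D_0=X-R_0,\qquad
D_{k+1}=R_k\circ\theta^{2^k}-\E_{-1}(R_k\circ\theta^{2^k}).
\]
Then $D_k$ is a martingale difference for the $k$-th system. We have
$\|R_k\|_\G\le\|\E_0(S_{2^k}(X))\|_\G$, $\|D_0\|_\G\le2\|X\|_\G$ and
$\|D_{k+1}\|_\G\le2\|R_k\|_\G$. Hence
\begin{equation}\label{sumk}
\sum_{k\ge0}2^{-k/2}\big(\|D_k\|_\G+\|R_k\|_\G\big)\le5\|X\|_{MW}.
\end{equation}
By the tower property, $R_k+R_k\circ\theta^{2^k}=D_{k+1}+R_{k+1}$. Start from
$S_n(X)=S_n(D_0)+S_n(R_0)$, and repeatedly group the terms in $R_k$ by pairs. With
$n_k=\lfloor n/2^k\rfloor$, this gives
\begin{equation}\label{chain}
S_n(X)=\sum_{k:\,2^k\le n}\Big(S^{(k)}_{n_k}(D_k)
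+\I_{\{n_k\text{ odd}\}}\,R_k\circ\theta^{2^k(n_k-1)}\Big).
\end{equation}
By orthogonality, $\gamma(S_m^{(k)}(D_k))=\sqrt m\,\gamma(D_k)$. So \eqref{gam}
follows from \eqref{sumk} and \eqref{chain}.

Next, $|R_k|^2\circ\theta^{2^k(m-1)}\le S^{(k)}_m(|R_k|^2)$. Thus \eqref{chain} gives
the two inequalities below, the second by the conditional Minkowski inequality:
\begin{align*}
\M(X)&\le\sum_k2^{-k/2}\Big(\M^{(k)}(D_k)+H^{(k)}(|R_k|^2)^{1/2}\Big),\\
\N(X)&\le\sum_k2^{-k/2}\Big(\N^{(k)}(D_k)+H'^{(k)}(|R_k|^2)^{1/2}\Big).
\end{align*}
We conclude by Proposition \ref{maxmart}, \eqref{hopf} and \eqref{sumk}.
\hfill$\square$

\section{Proof of the limit theorems}

\subsection{An approximation}
Let $X\in MW$. We claim that, for every $r\ge1$,
\begin{equation}\label{dec}
X=d_r+(Z_r-Z_r\circ\theta)+Y_r,\qquad\|Y_r\|_{MW}\le2^{-r},
\end{equation}
where $d_r$ is an elementary martingale difference, $Z_r\in\G$ and $Y_r\in MW$.

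As in \cite{Cuny}, we use the contraction $QZ=\E_0(Z\circ\theta)$ of the space of
$\F_0$-measurable elements of $\G$. Put $V_m=I+\dots+Q^{m-1}$, so that
$V_mX=\E_0(S_m(X))$, and put $a_k=2^{-k/2}\|V_{2^k}X\|_\G$. The $V_m$ commute and
$\|V_m\|\le m$. Hence
\[
\|2^{-s}V_{2^s}X\|_{MW}\le a_s\sum_{k\le s}2^{(k-s)/2}+\sum_{k>s}a_k
\underset{s\to\infty}\longrightarrow0 .
\]
Moreover, $X-V_mX/m=(I-Q)U$ with $U=\frac1m\sum_{j=1}^{m-1}V_jX$. With
$Z=\E_{-1}(U)$, we have $(I-Q)U=(U-Z)+(Z-Z\circ\theta)$. It remains to approximate
the martingale difference $U-Z$ by an elementary one, using \eqref{dMW}. This proves
\eqref{dec}.

The coboundaries are negligible. Indeed, let $Z\in L^2(\X)$. By the Borel--Cantelli
lemma, $|Z|\circ\theta^n=o(\sqrt n)$ a.s. For every $u>0$,
\[
\frac1n\E_{-1}\max_{k<n}|Z|^2\circ\theta^k\le\frac un+H'\big(|Z|^2\I_{\{|Z|^2>u\}}\big).
\]
By \eqref{hopf}, letting $n\to\infty$ and then $u\to\infty$, the left side tends to
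$0$ a.s. Therefore, almost surely,
\begin{gather}
\label{errM}\limsup_n\frac{|S_n(X-d_r)|}{\sqrt{n\LL(n)}}\le\M(Y_r),\\
\label{errN}\limsup_n\Big(\frac1n\E_{-1}\max_{k\le n}|S_k(X-d_r)|^2\Big)^{1/2}\le\N(Y_r).
\end{gather}
By Proposition \ref{maxMW} and the Borel--Cantelli lemma, $\M(Y_r)\to0$ a.s.\ under
(A), and $\N(Y_r)\to0$ a.s.\ under (W). In every space, \eqref{gam} gives
\begin{equation}\label{errG}
\limsup_nn^{-1/2}\gamma(S_n(X-d_r))\le5\cdot2^{-r}.
\end{equation}
Since $\gamma(S_n(d_r-d_s))=\sqrt n\,\gamma(d_r-d_s)$, it follows that
\begin{equation}\label{cauchy}
\gamma(d_r-d_s)\le5(2^{-r}+2^{-s}).
\end{equation}

\subsection{Proof of Proposition \ref{cov}}
Let $F_r$ be a finite-dimensional space containing the range of $d_r$. Give it a
Euclidean norm for which $d_r$ is bounded by $2^{-r}$. Then $D=(d_r)_{r\ge1}$ is a
bounded martingale difference with values in the Hilbert sum $\mathcal H$ of the
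$F_r$.

Let $(G_r)_{r\ge1}$ be an $\mathcal H$-valued Gaussian variable with covariance
$\K_D$. Viewing the $G_r$ in $\X$, we have $\|G_r-G_s\|_2=\gamma(d_r-d_s)$. By
\eqref{cauchy}, $G_r$ converges in $L^2(\X)$ to a Gaussian variable $G$, and
$\|G_r-G\|_2\le5\cdot2^{-r}$. By \eqref{errG}, for every $x^*$,
\[
\lim_nn^{-1/2}\|x^*(S_n(X))\|_2=\lim_r\|x^*(d_r)\|_2=\|x^*(G)\|_2 .
\]
By polarization, $\K$ exists and equals $\K_G$. \hfill$\square$

\subsection{Proof of Theorem \ref{theoWIP}}
The quenched WIP implies the WIP by integration, so $(ii)$ implies $(iii)$.
Proposition \ref{counter} shows that $(iii)$ implies $(i)$.

Assume (W). Let $(B_r)_{r\ge1}$ be the coordinates of an $\mathcal H$-valued Brownian
motion with covariance $\K_D$. By Doob's inequality and \eqref{cauchy}, $B_r$
converges in $L^2(C([0,1],\X))$ to a Brownian motion $B$ with covariance $\K$.

Fix $r$. Under almost every conditional law given $\F_{-1}$, the sequence
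$(d_r\circ\theta^k)_{k\ge0}$ is a bounded finite-dimensional sequence of martingale
differences. By the ergodic theorem, it satisfies
$\frac1nS_n(d_r\otimes d_r)\to\K_{d_r}$ a.s. The martingale invariance principle
\cite[Theorem 7.1.4]{EK} shows that $d_r$ satisfies the quenched WIP, with limit
$B_r$.

Let $g$ be a bounded $1$-Lipschitz function on $C([0,1],\X)$. By \eqref{errN}, almost
surely,
\[
\limsup_n\big|\E_{-1}g(T_n(X))-\E g(B)\big|\le\N(Y_r)+\E\sup_t|B_r(t)-B(t)| .
\]
The right side tends to $0$ as $r\to\infty$. Countably many such $g$ determine weak
convergence, so $(ii)$ holds. \hfill$\square$

\subsection{Proof of Theorem \ref{theoASIP}}
By Lemma \ref{known}$(v)$, $(ii)$ implies $(iii)$ and gives the value of the
$\limsup$. The bound on that value follows from \eqref{gam}. Proposition
\ref{counter} shows that $(iii)$ implies $(i)$.

Assume (A). We use the following result \cite[Corollary 2.6]{Cuny15}, which relies on
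\cite{Berger}: in an ergodic system, a square integrable martingale difference with
values in a separable Hilbert space satisfies the ASIP, with its own covariance.

Applied to $D$, it yields a single Gaussian sequence that serves for all the $d_r$.
By the transfer theorem \cite[Theorem 6.10]{Kall}, we may realize this sequence on
$\Omega\times[0,1]$. We thus have i.i.d.\ copies $(W_{k,r})_{r\ge1}$, $k\ge0$, of
$(G_r)_{r\ge1}$ such that, for every $r$,
\[
\Big|S_n(d_r)-\sum_{k<n}W_{k,r}\Big|=o(\sqrt{n\LL(n)})\qquad\text{a.s.}
\]
Let $W_k=\lim_rW_{k,r}$ in $L^2(\X)$. The $W_k$ are i.i.d.\ copies of $G$. The
variables $W_k-W_{k,r}$, $k\ge0$, are i.i.d.\ Gaussian, with $L^2$-norm at most
$5\cdot2^{-r}$. By \eqref{errM} and Lemma \ref{known}$(v)$,
\[
\limsup_n\frac{|S_n(X)-\sum_{k<n}W_k|}{\sqrt{n\LL(n)}}
\le\M(Y_r)+5\sqrt2\cdot2^{-r}\qquad\text{a.s.}
\]
Let $r\to\infty$. \hfill$\square$

\subsection{Proof of Theorem \ref{theoapprox}}
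Assume that $\X$ has cotype $2$, so that (W) and (A) hold. By \eqref{cauchy} and Lemma
\ref{known}, $d_r$ converges in $\G$ to a martingale difference $d$. Then
\[
X-d=(Z_r-Z_r\circ\theta)+(Y_r+d_r-d),
\]
and $\|Y_r+d_r-d\|_{MW}\to0$ by \eqref{dMW}. The three estimates follow from
Proposition \ref{maxMW}, as in \eqref{errM}--\eqref{errG}.

Assume that $\X$ does not have cotype $2$. By Lemma \ref{known}$(iii)$ and $(iv)$,
there are simple variables $\xi_r$ with $\gamma(\xi_r)\le2^{-r}$ and
$\|\xi_r\|_2\ge r$. After multiplication by a sign, they are symmetric. Let
$(\xi_{r,i})_{r\ge1,i\in\Z}$ be independent, with $\xi_{r,i}$ distributed as $\xi_r$.
Let $\theta$ be the shift in $i$, and let $\F_0=\sigma(\xi_{r,i}:r\ge1,\ i\le0)$.

By the finite-dimensional central limit theorem, with convergence of second moments,
there is a power of two $N=N_r$ such that
$\|\sum_{i=0}^{N-1}\xi_{r,-i}\|_\G\le2^{1-r}\sqrt N$. Put
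$X^r=\frac1N\sum_{i=0}^{N-1}\xi_{r,-i}$. Then
\[
\E_0(S_n(X^r))=\sum_{i=0}^{N-1}\frac{\min(n,N-i)}N\,\xi_{r,-i}.
\]
By the contraction principle, this has $\G$-norm at most $2^{1-r}\min(n,N)/\sqrt N$.
Hence $\|X^r\|_{MW}\le c2^{-r}$, and $X=\sum_rX^r$ belongs to $MW$.

Suppose that a martingale difference $d\in L^2(\X)$ satisfies \eqref{weakapp}. Let
$P_r$ be the conditional expectation given $(\xi_{r,i})_{i\in\Z}$. It commutes with
$\theta$ and with the $\E_k$, and $P_rX=X^r$. Since $S_n(X^r-\xi_{r,0})$ is bounded,
we get $\|x^*(S_n(\xi_{r,0}-P_rd))\|_2=o(\sqrt n)$ for all $x^*$. But
$\xi_{r,0}-P_rd$ is a martingale difference, so it vanishes. Thus
$\|d\|_2\ge\|\xi_r\|_2\ge r$ for every $r$, a contradiction. \hfill$\square$

\subsection{Proof of Theorem \ref{theoBochner}}
Assume that $\kappa_n\le C\sqrt{\LL(n)}$ with $C\ge1$. Then $w=C^2|\cdot|^2$ satisfies
the hypothesis of Lemma \ref{expo} with $a=\LL(n)$, on every finite-dimensional
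subspace. That hypothesis extends to bounded martingales as in Appendix A, and it is
all that we used to bound $\M(d)$. So the bounds on $\M$ in Propositions
\ref{maxmart} and \ref{maxMW}, as well as \eqref{dec} and \eqref{errM}, hold with
$L^2(\X)$ in place of $\G$, by the same proofs. The sequence
$(S_n(d_r)/\sqrt{n\LL(n)})_n$ is a.s.\ bounded in a finite-dimensional space, and
$\M(Y_r)\to0$ a.s. By \eqref{errM}, $(S_n(X)/\sqrt{n\LL(n)})_n$ is a.s.\ totally
bounded. This is the compact LIL.

If $(\kappa_n)$ is bounded, then $\X$ has type $2$ and property (W). The condition on
$X$ forces $\E X=0$, so $X\in MW$ by Lemma \ref{known}$(iv)$, and Theorem
\ref{theoWIP} applies.

Conversely, if $\kappa_n/\sqrt{\ell(n)}$ is unbounded, then the inequality
$(H_\ell)$ with the term $\gamma(M_n)^2$ deleted fails. Delete the Gaussian terms
throughout the proof of Proposition \ref{counter}. We obtain a martingale difference
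$d\in L^2(\X)$ in an ergodic system such that $\M(d)=\infty$ a.s.\ if $\ell=\LL$, and
such that $(S_n(d)/\sqrt n)$ is unbounded in probability if $\ell=1$.
\hfill$\square$

\end{appendix}

\end{document}
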